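\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\R}{{\mathbb R}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\ve}{{\varepsilon}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mlemma}[theorem]{Main Lemma}
\newtheorem{keylemma}[theorem]{Key Lemma}
\newtheorem*{claim}{Claim}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\numberwithin{equation}{section}

\begin{document}

\title[Harmonic measure and Riesz transform: a short proof]{A short proof of the Mourgoglou--Tolsa theorem on harmonic measure and the Riesz transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a measure with growth of degree $n$, not necessarily doubling, on the boundary of an open subset of $\R^{n+1}$. Mourgoglou and Tolsa proved that a scale invariant $A_\infty$ condition between harmonic measure and $\mu$ forces the $n$-dimensional Riesz transform to be bounded in $L^2(\mu)$. We give a short proof, the same in all dimensions, based on Jensen's formula and Newton's theorem on the field of a ball. It uses no dyadic lattice, no corona decomposition and no $Tb$ theorem for suppressed kernels. From non-homogeneous Calder\'on--Zygmund theory it takes only the weak type estimate and the ordinary $T1$ theorem, and we show that the latter can be replaced by integration by parts.
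\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the main theorem of Mourgoglou and Tolsa in \cite{MT}, which derives $L^2$ bounds for the Riesz transform from information on harmonic measure in an arbitrary open set.

Fix $n\geq1$ and an open set $\Omega\subsetneq\R^{n+1}$, and write $\omega^p$ for its harmonic measure with pole at $p$. We consider Radon measures $\mu$ such that
\begin{equation}\label{growth}
\mu(B(x,r))\leq C_\mu\,r^n\qquad\text{for all $x\in\R^{n+1}$, $r>0$.}
\end{equation}
The Riesz transform $\RR_\mu$ is said to be bounded in $L^2(\mu)$ if the operators
$$\RR_{\mu,r}f(x)=\int_{|x-y|>r}\frac{x-y}{|x-y|^{n+1}}\,f(y)\,d\mu(y)$$
are bounded in $L^2(\mu)$ uniformly in $r>0$. The theorem reads as follows.

\begin{theorem}\label{teo}
Let $0<\kappa\leq1/4$ and $c_{db}\geq40^{n+2}$. Let $\mu$ be a Radon measure supported on $\partial\Omega$ which satisfies \eqref{growth}, and let $\ve,\ve'\in(0,1)$. Assume that for each ball $B$ centered on $\supp\mu$, with $\mu(2B)\leq c_{db}\,\mu(B)$ and $\diam(B)\leq\diam(\supp\mu)$, there is a point $x_B\in\kappa B\cap\Omega$ such that, for all Borel sets $E\subset B$,
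\begin{equation}\label{ainfty}
\mu(E)\leq\ve\,\mu(B)\quad\Longrightarrow\quad\omega^{x_B}(E)\leq\ve'\,\omega^{x_B}(B).
\end{equation}
Then $\RR_\mu$ is bounded in $L^2(\mu)$, with a bound depending only on $n$, $C_\mu$, $\ve$ and $\ve'$.
\end{theorem}

This is \cite[Theorem 1.1]{MT}, with explicit values for its two dimensional constants. The set $\Omega$ may be unbounded or disconnected, and the poles may lie as near the boundary as one likes. For AD-regular $\mu$ the conclusion implies uniform rectifiability, by \cite{NToV}. When $\partial\Omega$ itself is AD-regular there are other routes to uniform rectifiability \cite{HMU,HM,HLMN}, but they need the lower bound on the measure of balls.

The proof in \cite{MT} starts with a stopping time argument in the David--Mattila lattice \cite{DM} of $\omega^{x_B}$. Following \cite{AHM3TV}, the Riesz transform of $\omega^{x_B}$ is estimated on the good cubes through the Green function and Bourgain's lemma \cite{Bo}, with a separate argument in the plane. The $Tb$ theorem for suppressed kernels of Nazarov, Treil and Volberg \cite{NTV2} (see \cite{Fe} for a recent account) then gives a dichotomy: either the Riesz transform is bounded on a big piece of $B$, or $\mu$ concentrates near $x_B$. The second case requires another lattice, a corona decomposition with its packing condition, and another use of \cite{NTV2}. A good $\lambda$ inequality ends the proof. Recently Merlo, Mourgoglou and Puliatti \cite{MMP} have built this dichotomy into a general local $Tb$ theorem, which gives a parabolic analogue of Theorem \ref{teo}. Their proof also rests on David--Mattila cubes, a corona decomposition and suppressed operators.

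Two observations make this machinery unnecessary here. The first is that, at each point $x$ where the Green function vanishes, Jensen's formula gives
\begin{equation}\label{intro}
\frac1{|x-p|^n}+\sup_{r>0}\biggl|\int_{|x-y|>r}\frac{x-y}{|x-y|^{n+1}}\,d\omega^p(y)\biggr|\leq C(n)\,\sup_{r>0}\frac{\omega^p(B(x,r))}{r^n}.
\end{equation}
No doubling is involved, so no cubes are needed. The contribution of the pole is controlled by the same maximal function as everything else, so the dichotomy and the corona decomposition disappear.

The second observation concerns a compact set $F$ of such points on which the right side of \eqref{intro} is bounded. Spread the mass of $\omega^p$ at each $y\notin F$ uniformly over the ball $B(y,\dist(y,F)/2)$. By Newton's theorem the Riesz transform does not change on $F$, and it becomes bounded \emph{everywhere}. Thus the ordinary $T1$ theorem applies in place of \cite{NTV2}.

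Several ideas are borrowed. The use of the Green function to estimate the Riesz transform of harmonic measure comes from \cite{AHM3TV}. Regularizing at the scale $\dist(\cdot,F)$ is the idea behind the suppressed kernels of \cite{NTV2}; we apply it to the measure instead of the kernel. From \cite{MT} we keep the balls with a thin boundary and the final use of a good $\lambda$ inequality. The latter goes back to David \cite{Da} and, for non-doubling measures, to Tolsa \cite[Theorem 2.22]{To2}; see \cite{MMV} for a version with balls. We prove the inequality we need, without a Whitney decomposition.

The paper is arranged as follows. Section \ref{secprelim} fixes the notation and states the quoted results, and Section \ref{secpoint} proves \eqref{intro}. The Main Lemma, a local estimate on doubling balls, is stated in Section \ref{secmain}. It is deduced in Section \ref{secproofmain} from the Key Lemma of Section \ref{seckey}, and Section \ref{secteo} completes the proof of Theorem \ref{teo}. Section \ref{secdirect} is not needed for that proof: it shows how to do without the $T1$ theorem as well.

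\section{Notation and preliminaries}\label{secprelim}

\subsection{Generalities}
The notation $a\lesssim b$ means $a\leq Cb$, and $a\approx b$ means $a\lesssim b\lesssim a$. In Sections \ref{secmain}, \ref{secproofmain} and \ref{secteo} constants may depend on $n$, $C_\mu$, $\ve$, $\ve'$. Elsewhere they depend only on $n$. Lebesgue measure is denoted by $m$, the radius of a ball $B$ by $r(B)$, and the concentric ball of radius $a\,r(B)$ by $aB$. Balls are open. If \eqref{ainfty} is assumed for closed balls, one just takes the balls $B^j$ in the proof of Lemma \ref{lemball} closed.

\subsection{Riesz transforms and maximal operators}
Let $K(x)=x/|x|^{n+1}$. For a finite signed measure $\sigma$ we put $\RR\sigma=K*\sigma$, which converges absolutely $m$-a.e., and
$$\RR_r\sigma(x)=\int_{|x-y|>r}K(x-y)\,d\sigma(y),\qquad \RR_*\sigma=\sup_{r>0}|\RR_r\sigma|,\qquad M^n\sigma(x)=\sup_{r>0}\frac{|\sigma|(B(x,r))}{r^n}.$$
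The function $\RR_*\sigma$ is lower semicontinuous. Indeed, $\RR_r\sigma(x)$ is right continuous in $r$, so the supremum may be restricted to radii with $|\sigma|(\partial B(x,r))=0$, and for these $\RR_r\sigma$ is continuous at $x$.

We will use the standard estimate
\begin{equation}\label{cz}
\RR_*(\sigma|_{B(x,2r)^c})(z)\leq\RR_*\sigma(z')+C\,M^n\sigma(x)\qquad\text{for $z,z'\in\overline{B(x,r)}$.}
\end{equation}
To check it, compare $\RR_t(\sigma|_{B(x,2r)^c})(z)$ with $\RR_s\sigma(z')$, where $s=\max(t,3r)$. On $B(x,2s)$ both truncated kernels are $O(s^{-n})$. Outside this ball no truncation is active, and the kernels differ by $O(r|x-y|^{-n-1})$.

If $\mu$ satisfies \eqref{growth}, the $5r$-covering lemma gives
\begin{equation}\label{weak}
\mu(\{M^n\sigma>\lambda\})\leq5^nC_\mu\,\|\sigma\|/\lambda.
\end{equation}
By the Besicovitch covering theorem, the centered maximal operator $M_\mu f(x)=\sup_{r>0}\fint_{B(x,r)}|f|\,d\mu$ is bounded in $L^2(\mu)$.

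We quote two basic results of non-homogeneous Calder\'on--Zygmund theory. In both, $\lambda>0$ and $\nu$ is a compactly supported positive measure with $M^n\nu\leq\lambda$ everywhere.

\begin{theoremA}[\cite{NTV3,To1}]
If $\RR_*\nu\leq\lambda$ everywhere, then $\RR_\nu$ is bounded in $L^2(\nu)$ with norm at most $C(n)\lambda$.
\end{theoremA}

\begin{theoremB}[\cite{NTV1}, {\cite[Theorem 2.21]{To2}}]
If $\RR_\nu$ is bounded in $L^2(\nu)$ with norm at most $\lambda$, then $\nu(\{\RR_*\sigma>t\})\leq C(n)\lambda\|\sigma\|/t$ for all finite signed measures $\sigma$ and all $t>0$.
\end{theoremB}

Theorem A is the $T1$ theorem in its simplest case, where the kernel is antisymmetric and $T1$ is bounded. Both statements reduce to $\lambda=1$ on dividing $\nu$ by $\lambda$.

\subsection{Potentials and harmonic measure}
Let $\EE(x)=|x|^{1-n}/(n-1)$ if $n\geq2$, and $\EE(x)=-\log|x|$ if $n=1$. Then $\nabla\EE=-K$ and $\dv K=c_n\delta_0$ with $c_n>0$. Newton's theorem says that
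\begin{align}
\fint_{\partial B(x,r)}\EE\,d\HH^n&=\EE(x)-\int_0^r\chi_{\{t>|x|\}}\,\frac{dt}{t^n}\qquad(x\neq0),\label{newton1}\\
\fint_{B(x,r)}K\,dm&=K_r(x):=\frac{x}{\max(|x|,r)^{n+1}}.\label{newton2}
\end{align}
We set $K_0=K$. Clearly,
\begin{equation}\label{smooth}
|\RR_r\sigma(x)-K_r*\sigma(x)|\leq M^n\sigma(x).
\end{equation}

Only the defining properties of harmonic measure will be used. If $\Omega$ is bounded, $\omega^p$ is a probability measure on $\partial\Omega$, and by Perron's construction
\begin{equation}\label{perron}
\int h\,d\omega^p\leq h(p)\qquad\text{if $h\in C(\overline\Omega)$ is superharmonic in $\Omega$,}
\end{equation}
with equality if $h$ is harmonic. If $\Omega$ is unbounded and $E$ is a bounded Borel set, then $\omega^p_{\Omega\cap B(0,k)}(E)$ is nondecreasing for large $k$ and tends to $\omega^p_\Omega(E)$.

\section{Pointwise estimates for harmonic measure}\label{secpoint}

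In this section $\Omega$ is a bounded open set, $p\in\Omega$ and $\omega=\omega^p$. We define the Green function on the whole of $\R^{n+1}$ by
\begin{equation}\label{green}
u(x)=\EE(x-p)-\int\EE(x-y)\,d\omega(y).
\end{equation}

\begin{lemma}\label{lemzero}
We have $u\geq0$ everywhere. If $\mu$ satisfies \eqref{growth} and $\mu(\Omega)=0$, then $u=0$ $\mu$-a.e.
\end{lemma}

\begin{proof}
For the first assertion, apply \eqref{perron} to $\min(\EE(x-\cdot),k)$ and let $k\to\infty$. For the second we may assume that $\mu$ has compact support. The potential $h=\EE*\mu$ is harmonic in $\Omega$. It is continuous in $\R^{n+1}$, because \eqref{growth} implies that $\int_{B(x,\delta)}|\EE(x-y)|\,d\mu(y)\to0$ as $\delta\to0$, uniformly in $x$. By Fubini, $\int u\,d\mu=h(p)-\int h\,d\omega=0$.
\end{proof}

\begin{lemma}\label{lempoint}
If $u(x)=0$, then
\begin{equation}\label{pole}
\frac1{|x-p|^n}\leq2^{n+1}\sup_{0<t\leq2|x-p|}\frac{\omega(B(x,t))}{t^n}
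\end{equation}
and
\begin{equation}\label{point}
\RR_*\omega(x)\lesssim M^n\omega(x).
\end{equation}
\end{lemma}

\begin{proof}
Since $u(x)=0$, \eqref{newton1} gives Jensen's formula
\begin{equation}\label{jensen}
0\leq\fint_{\partial B(x,r)}u\,d\HH^n=\int_0^r\frac{\omega(B(x,t))-\chi_{\{t>|x-p|\}}}{t^n}\,dt\leq r\,M^n\omega(x).
\end{equation}
For $r=2|x-p|$ we obtain $\int_0^r\omega(B(x,t))\,t^{-n}dt\geq\int_{r/2}^rt^{-n}dt\geq r^{1-n}/2$, and \eqref{pole} follows.

For any $r>0$, by \eqref{newton2} and the divergence theorem,
$$K_r*\omega(x)-K_r(x-p)=\fint_{B(x,r)}\nabla u\,dm=\frac{n+1}r\fint_{\partial B(x,r)}u(z)\,\frac{z-x}r\,d\HH^n(z).$$
As $u\geq0$, \eqref{jensen} bounds the modulus of the right side by $(n+1)M^n\omega(x)$. Also $|K_r(x-p)|\leq|x-p|^{-n}\lesssim M^n\omega(x)$ by \eqref{pole}. Now \eqref{point} follows from \eqref{smooth}.
\end{proof}

\section{The Main Lemma}\label{secmain}

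Let $\Omega$ and $\mu\neq0$ be as in Theorem \ref{teo}, and put $b=40^{n+2}$. We call a ball $B_0$ \emph{admissible} if it is centered on $\supp\mu$ and
$$\mu(40B_0)\leq b\,\mu(B_0),\qquad40\,r(B_0)\leq\diam(\supp\mu).$$

\begin{mlemma}\label{mainlemma}
There is $A=A(n,C_\mu,\ve,\ve')$ such that, for every admissible ball $B_0$ and every finite signed measure $\sigma$,
$$\mu\Bigl(\Bigl\{x\in7B_0:\ \RR_*\sigma(x)\leq A\,\frac{\|\sigma\|}{\mu(B_0)}\Bigr\}\Bigr)\geq\frac\ve3\,\mu(B_0).$$
\end{mlemma}

We begin by choosing the ball to which \eqref{ainfty} will be applied.

\begin{lemma}\label{lemball}
Let $B_0$ be admissible. There are a ball $B$ with $B_0\subset B\subset7B_0$, a bounded open set $\Omega'\subset\Omega$ and a point $p\in\Omega'$ such that $\omega=\omega^p_{\Omega'}$ and its Green function $u$ satisfy $\omega(B)>0$ and the following.
\begin{itemize}
\item[(a)] If $E\subset B$ is Borel and $\mu(E)\leq\ve\,\mu(B_0)$, then $\omega(B\setminus E)\geq\frac{1-\ve'}2\,\omega(B)$.
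\item[(b)] There is a Borel set $E_0\subset B$ with $\mu(E_0)\leq\frac{2\ve}3\,\mu(B_0)$ such that
$$u(x)=0\quad\text{and}\quad M^n\omega(x)\lesssim\frac{\omega(B)}{\mu(B_0)}\qquad\text{for all $x\in B\setminus E_0$.}$$
\end{itemize}
\end{lemma}

\begin{proof}
Write $B_0=B(x_0,r)$, $N=\lceil3b/\ve\rceil$ and $B^j=(6+j/N)B_0$. The shells $B^j\setminus B^{j-1}$, $1\leq j\leq N$, are disjoint subsets of $40B_0$. So one of them, $S=B^j\setminus B^{j-1}$, has $\mu(S)\leq\frac\ve3\mu(B_0)$. Let $B=B^j$. Then $\mu(2B)\leq\mu(40B_0)\leq c_{db}\,\mu(B)$ and $\diam(B)\leq\diam(\supp\mu)$, so \eqref{ainfty} holds for some pole $p=x_B\in\frac14B\cap\Omega$.

Take $\Omega'=\Omega\cap B(0,k)$, with $k$ so large that $\omega\leq\omega_\Omega^p$ on $B$ and $\ve'\omega^p_\Omega(B)\leq\frac{1+\ve'}2\,\omega(B)$. Then (a) follows from \eqref{ainfty}.

To prove (b), set
$$\lambda=\frac{3\cdot5^nC_\mu}\ve\,\frac{\omega(B)}{\mu(B_0)},\qquad E_0=S\cup\{x\in B:M^n(\omega|_B)(x)>\lambda\}\cup\{x\in B:u(x)\neq0\}.$$
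The second set has $\mu$-measure at most $\frac\ve3\mu(B_0)$ by \eqref{weak} (it is empty if $\omega(B)=0$), and the third is $\mu$-null by Lemma \ref{lemzero}. So $\mu(E_0)\leq\frac{2\ve}3\mu(B_0)$, and in particular there is a point $z\in B_0\setminus E_0$. Since $r(B)\geq6r$,
$$|z-x_0|+2|z-p|<3r+\tfrac12\,r(B)\leq r(B).$$
Hence $B(z,2|z-p|)\subset B$, and \eqref{pole} yields
$$r^{-n}\lesssim|z-p|^{-n}\lesssim M^n(\omega|_B)(z)\leq\lambda.$$
This shows that $\omega(B)>0$. Finally, if $x\in B\setminus E_0$ then $B(x,r/N)\subset B$. As $\|\omega\|=1$, we get $M^n\omega(x)\leq\max\bigl(\lambda,(N/r)^n\bigr)\lesssim\lambda$.
\end{proof}

\section{The key lemma about the Riesz transform on sets of bounded density}\label{seckey}

\begin{keylemma}\label{key}
Let $\omega$ and $u$ be as in Section \ref{secpoint}. Let $F$ be a nonempty compact set on which $u=0$ and $M^n\omega\leq\lambda$. Then $\RR_{\omega|_F}$ is bounded in $L^2(\omega|_F)$ with norm at most $C(n)\lambda$.
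\end{keylemma}

Let $d(y)=\dist(y,F)$. For $y\notin F$ let $m_y$ be the normalized Lebesgue measure on $B(y,d(y)/2)$, and for $y\in F$ let $m_y=\delta_y$. Define
$$\nu=\int m_y\,d\omega(y).$$
This is a compactly supported probability measure, and $\nu\geq\omega|_F$.

\begin{lemma}\label{lemspread}
We have $\|\RR\nu\|_{L^\infty(m)}\lesssim\lambda$, and $M^n\nu+\RR_*\nu\lesssim\lambda$ everywhere.
\end{lemma}

\begin{proof}
By Fubini and \eqref{newton2}, for $m$-a.e.\ $x$,
$$\RR\nu(x)=\int K_{d(y)/2}(x-y)\,d\omega(y),$$
with absolute convergence. If $x\in F$, the integrand is $K(x-y)$, so $|\RR\nu(x)|\leq\RR_*\omega(x)\lesssim\lambda$ by \eqref{point}.

If $x\notin F$, let $t=d(x)$ and take $\xi\in F$ with $|x-\xi|=t$. For $y\notin B(\xi,2t)$ we have $|x-y|\geq|y-\xi|/2\geq d(y)/2$, so the integrand is again $K(x-y)$. For every $y$ we have
$$t\leq|x-y|+d(y)\leq3\max\bigl(|x-y|,d(y)/2\bigr),$$
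so the integrand has modulus at most $(3/t)^n$. By \eqref{cz} and \eqref{point},
$$|\RR\nu(x)|\leq\RR_*(\omega|_{B(\xi,2t)^c})(x)+\frac{3^n\omega(B(\xi,2t))}{t^n}\lesssim\RR_*\omega(\xi)+M^n\omega(\xi)\lesssim\lambda.$$

Next, given any ball $B(x,r)$, choose a smooth $\psi$ with $\chi_{B(x,r)}\leq\psi\leq\chi_{B(x,2r)}$ and $|\nabla\psi|\lesssim1/r$. Then
$$c_n\,\nu(B(x,r))\leq c_n\int\psi\,d\nu=-\int\nabla\psi\cdot\RR\nu\,dm\lesssim\lambda\,r^n.$$
Finally, $|K_r*\nu(x)|=|\fint_{B(x,r)}\RR\nu\,dm|\lesssim\lambda$, so $\RR_*\nu\lesssim\lambda$ by \eqref{smooth}.
\end{proof}

\begin{proof}[Proof of the Key Lemma \ref{key}]
By Lemma \ref{lemspread} and Theorem A, $\RR_\nu$ is bounded in $L^2(\nu)$ with norm $\lesssim\lambda$. The balls $B(y,d(y)/2)$ do not meet $F$, so $\omega|_F=\nu|_F$, and the same bound holds for this measure.
\end{proof}

\section{Proof of the Main Lemma \ref{mainlemma}}\label{secproofmain}

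We may assume that $\sigma\neq0$. Take $B$, $\omega$ and $E_0$ from Lemma \ref{lemball}. Put $t=A\|\sigma\|/\mu(B_0)$, and suppose that the conclusion of the Main Lemma fails. Then the set
$$E=E_0\cup\{x\in B:\RR_*\sigma(x)\leq t\}$$
has $\mu(E)\leq\ve\,\mu(B_0)$. By (a), there is a compact set $F\subset B\setminus E$ with $\omega(F)\geq\frac{1-\ve'}4\,\omega(B)$. By (b), the Key Lemma applies to $F$ with $\lambda\approx\omega(B)/\mu(B_0)$. Moreover $M^n(\omega|_F)\leq2^n\lambda$ everywhere. Since $\RR_*\sigma>t$ on $F$, Theorem B gives
$$\frac{1-\ve'}4\,\omega(B)\leq\omega(F)\lesssim\frac{\lambda\,\|\sigma\|}t\approx\frac{\omega(B)}A.$$
As $\omega(B)>0$, this is impossible if $A$ is large enough.\qed

\section{Proof of Theorem \ref{teo}}\label{secteo}

Let $f$ be bounded with compact support, and write $Tf=\RR_*(f\mu)$ and $O_\lambda=\{Tf>\lambda\}$. Since $Tf(x)=O(|x|^{-n})$ at infinity, the open set $O_\lambda$ is bounded, and by \eqref{growth},
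\begin{equation}\label{apriori}
\mu(O_\lambda)\leq C(f)\,(1+\lambda^{-1}).
\end{equation}

\begin{claim}
There is a constant $C_1$ such that the following holds for all $\lambda,\gamma>0$. For $\mu$-a.e.\ $x\in O_\lambda$ with $M_\mu f(x)\leq\gamma\lambda$, there is an admissible ball $B_x$ centered at $x$ such that $40B_x\subset O_\lambda$ and
$$\mu\bigl(\{z\in7B_x:Tf(z)\leq(1+C_1\gamma)\lambda\}\bigr)\geq\frac\ve3\,\mu(B_x).$$
\end{claim}

\begin{proof}
By the differentiation theorem for Radon measures, $\liminf_{r\to0}\mu(B(x,r))/r^{n+1}>0$ for $\mu$-a.e.\ $x$, and we consider only such points. Note that $M^n(f\mu)(x)\leq C_\mu\gamma\lambda$. Let
$$r_0=\min\bigl(\dist(x,O_\lambda^c),\,\diam(\supp\mu)\bigr),\qquad r_j=40^{-j}r_0\quad(j\geq-1).$$
Let $k\geq1$ be the least integer such that $B(x,r_k)$ is admissible. Then
\begin{equation}\label{decay}
\mu(B(x,r_j))\leq b^{-j}\mu(B(x,r_0))\lesssim b^{-j}r_0^n\qquad\text{for $0\leq j<k$.}
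\end{equation}
Such a $k$ exists, since otherwise \eqref{decay} would hold for all $j$, contrary to the choice of $x$. Put $B_x=B(x,r_k)$. Split $f\mu=\sigma_1+\sigma_2+\sigma_3$ by restricting to $40B_x$, to $B(x,2r_0)\setminus40B_x$ and to $B(x,2r_0)^c$, respectively.

We have $\|\sigma_1\|\leq\gamma\lambda\,b\,\mu(B_x)$. By the Main Lemma, $\RR_*\sigma_1\leq Ab\gamma\lambda$ on a subset of $7B_x$ of $\mu$-measure at least $\frac\ve3\mu(B_x)$.

For $z\in7B_x$ and $y\notin40B_x$ we have $|z-y|\approx|x-y|$. So, by \eqref{decay} and \eqref{growth},
$$\RR_*\sigma_2(z)\lesssim\sum_{j=0}^{k-1}\frac1{r_j^n}\int_{B(x,r_{j-1})}|f|\,d\mu\leq\gamma\lambda\sum_{j=0}^{k-1}\frac{\mu(B(x,r_{j-1}))}{r_j^n}\lesssim\gamma\lambda\sum_{j\geq0}40^{-2j}\lesssim\gamma\lambda.$$

If $r_0=\diam(\supp\mu)$, then $\sigma_3=0$. Otherwise there is $z'\notin O_\lambda$ with $|z'-x|=r_0$, and \eqref{cz} gives $\RR_*\sigma_3\leq\lambda+C\gamma\lambda$ on $7B_x$. The claim follows by adding the three estimates.
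\end{proof}

Let $E=\{x\in\supp\mu:Tf(x)>(1+C_1\gamma)\lambda,\ M_\mu f(x)\leq\gamma\lambda\}$. By the $5r$-covering lemma, we can select balls $B_i$ among those in the claim so that the $7B_i$ are disjoint and the $35B_i$ cover $\mu$-almost all of $E$. Then
$$\mu(E)\leq b\sum_i\mu(B_i)\leq\frac{3b}\ve\sum_i\mu(7B_i\setminus E)\leq\frac{3b}\ve\,\bigl(\mu(O_\lambda)-\mu(E)\bigr).$$
With $\theta=\ve/(3b+\ve)$, this gives the good $\lambda$ inequality
$$\mu(O_{(1+C_1\gamma)\lambda})\leq(1-\theta)\,\mu(O_\lambda)+\mu(\{M_\mu f>\gamma\lambda\}).$$
Multiply by $2\lambda$ and integrate over $(0,L)$. The quantity $I_L=\int_0^L2\lambda\,\mu(O_\lambda)\,d\lambda$, which is finite by \eqref{apriori}, satisfies
$$(1+C_1\gamma)^{-2}I_L\leq(1-\theta)\,I_L+\gamma^{-2}\|M_\mu f\|_{L^2(\mu)}^2.$$
Choose $\gamma$ so that $(1+C_1\gamma)^{-2}=1-\theta/2$, and let $L\to\infty$. We get $\|Tf\|_{L^2(\mu)}\lesssim\|f\|_{L^2(\mu)}$. The truncated kernels belong to $L^2(\mu)$ by \eqref{growth}, so approximation and Fatou's lemma extend this bound to all $f\in L^2(\mu)$. Theorem \ref{teo} is proved.\qed

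\section{The Key Lemma without the $T1$ theorem}\label{secdirect}

Theorem A was used once, to pass from Lemma \ref{lemspread} to the Key Lemma. Here we do this step directly, using again that the Green function is nonnegative and vanishes on $F$. The scheme, which combines Green's formula, duality and a Schur test, is modeled on the first proof of Coifman, Jones and Semmes \cite{CJS} for the Cauchy integral on Lipschitz graphs. Step 2 below is a Carleson estimate by Green's formula, in the manner of Wolff's proof of the corona theorem \cite[Chapter VIII]{Ga}. Square functions of the Green function also play a central role in \cite{HMU,HM}.

\subsection{A weighted inequality}
Let $\Gamma=-\EE/c_n$, so that $\Delta\Gamma=\delta_0$. Integrals with no measure indicated are taken with respect to $m$, and $X:Y=\sum_{i,j}X_{ij}Y_{ij}$ for matrices $X,Y$.

\begin{lemma}\label{lemweight}
Let $0\leq U\in C_c^\infty(\R^{n+1}\setminus\{0\})$, and suppose that $\Delta U=\rho+e$, where $\rho,e\in C_c(\R^{n+1})$ and
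$$|\nabla U|\leq1,\qquad\rho\geq0,\qquad U\rho\leq1,\qquad|e(x)|\leq1/|x|.$$
Let $g\in C_c^\infty(\R^{n+1})$ be real, with $N=\int g^2/\rho<\infty$ (where $0/0=0$), and let $v=\Gamma*g$. Then
$$\int|\nabla v|^2\rho\lesssim N+\int|\nabla v|^2|e|.$$
\end{lemma}

\begin{proof}
Note that $U(x)\leq|x|$, and hence $U|\Delta U|\leq2$. The symmetric matrix $H=D^2v-g\,\mathrm{Id}$ has divergence free rows, and $|H|\lesssim|D^2v|$. Define
$$w=\Gamma*\dv\dv(UH),\qquad S=\int U|D^2v|^2,\qquad J=\int Uw^2|D^2U|^2,$$
so that $\Delta w=H:D^2U$. Since $v$ and $w$ are smooth and $U$ has compact support, $S$ and $J$ are finite and no boundary terms arise below.

\smallskip
\emph{Step 1: $\int w^2|e|+\int U|\nabla w|^2\lesssim S$.} The function $w$ is obtained from $UH$ through the Fourier multipliers $\xi_i\xi_j/|\xi|^2$. These classical singular integrals are bounded in $L^2(|x|^{-1}dm)$, by \cite{St}. So $\int w^2|e|\lesssim\int U^2|H|^2/|x|\lesssim S$.

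Fix $x$ with $U(x)>0$, and let $D_x=B(x,U(x)/8)$. Then $U\approx U(x)$ on $4D_x$, and $U(y)\lesssim|x-y|$ for $y\notin2D_x$. Take a smooth $\psi$ with $\chi_{2D_x}\leq\psi\leq\chi_{4D_x}$ and $|\nabla\psi|\lesssim1/U(x)$. Split $w=w_1+w_2$ according to $UH=\psi UH+(1-\psi)UH$. By Plancherel,
$$\|\nabla w_1\|_2\leq\|\dv(\psi UH)\|_2=\|H\nabla(\psi U)\|_2\lesssim\|H\|_{L^2(4D_x)}.$$
For $w_2$ we use $|D^3\Gamma(z)|\lesssim|z|^{-n-2}$. With the Cauchy--Schwarz inequality, this gives
\begin{align*}
U(x)\fint_{D_x}|\nabla w|^2&\lesssim U(x)^{-n}\int_{4D_x}|H|^2+U(x)\biggl(\int_{(2D_x)^c}\frac{U(y)|H(y)|}{|x-y|^{n+2}}\,dm(y)\biggr)^2\\
&\lesssim\int\frac{U(y)^2|H(y)|^2}{(U(y)+|x-y|)^{n+2}}\,dm(y).
\end{align*}
Integrate over $x\in\{U>0\}$. The right side gives at most $C\int U|H|^2\lesssim S$. The left side gives at least $c\int U|\nabla w|^2$, because $|x-z|<U(z)/9$ implies $z\in D_x$ and $U(x)\approx U(z)$.

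\smallskip
\emph{Step 2: $\int w^2\rho\lesssim S$.} We have $\Delta(w^2)=2|\nabla w|^2+2w\,H:D^2U$. By Step 1, $\int U|\Delta(w^2)|\lesssim S+\sqrt{SJ}$. Since $\int w^2\Delta U=\int U\Delta(w^2)$, using Step 1 again we get
\begin{equation}\label{trace}
\int w^2(\rho+|e|)\leq\int w^2\Delta U+2\int w^2|e|\lesssim S+\sqrt{SJ}.
\end{equation}
Let $q=|\nabla U|^2$, so that $\Delta q=2|D^2U|^2+2\nabla U\cdot\nabla\Delta U$. Expand the right side of $\int w^2q\,\Delta U=\int U\Delta(w^2q)$, and integrate by parts the term containing $\nabla\Delta U$. The result is
$$2J=\int w^2(3q+2U\Delta U)\,\Delta U-\int Uq\,\Delta(w^2)+2\int U\,\nabla(w^2)\cdot(\Delta U\,\nabla U-\nabla q).$$
The first two integrals are $O(S+\sqrt{SJ})$ by the preceding estimates. The third is at most $C\int U|w||\nabla w||D^2U|\lesssim\sqrt{SJ}$. Hence $J\lesssim S$, and \eqref{trace} completes this step.

\smallskip
\emph{Step 3: conclusion.} Integrating by parts and using the symmetry of $\Gamma$,
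$$S-\int Ug^2=\int UH:D^2v=\int v\,\dv\dv(UH)=\int wg.$$
Here $\int Ug^2\leq N$, and $|\int wg|\lesssim\sqrt{SN}$ by Step 2. Thus $S\lesssim N$. Finally,
\begin{align*}
\int|\nabla v|^2\Delta U&=2S+2\int U\,\nabla v\cdot\nabla g=2S-2\int Ug^2-2\int g\,\nabla U\cdot\nabla v\\
&\leq CN+2\Bigl(N\int|\nabla v|^2\rho\Bigr)^{1/2}.
\end{align*}
Since $\Delta U=\rho+e$, the lemma follows.
\end{proof}

\subsection{Second proof of the Key Lemma}
After a translation and a dilation, we may assume that $p=0$ and $\lambda=1$. Let $s_0$ and $s_1$ be the minimum and the maximum of $|x|$ on $F$. By \eqref{pole}, $s_0\gtrsim1$. Write $\omega_F=\omega|_F$. We have to bound $\RR_{\omega_F,2\delta}$ uniformly in $\delta>0$. If $\delta\geq s_0/8$, its kernel is $O(1)$ and $\|\omega_F\|\leq1$. So assume that $\delta<s_0/8$.

Let $V=\EE-\EE*\nu$, with $\nu$ and $d$ as in Section \ref{seckey}. By \eqref{newton1}, $\EE*m_y\leq\EE(\cdot-y)$, with equality on $F$. Hence $V\geq u\geq0$, and $V=0$ on $F$. By Lemma \ref{lemspread}, $V$ is Lipschitz on $\{|x|\geq s_0/8\}$ with constant $O(1)$, so $V\lesssim d$ there.

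Off $F$, the measure $\nu$ has density $O(1/d)$. Indeed, if $x\in B(y,d(y)/2)$, then $\frac23d(x)<d(y)<2d(x)$. So $m_y$ has density $O(d(x)^{-n-1})$, and $y$ belongs to $B(\xi,2d(x))$, where $\xi$ is a point of $F$ nearest to $x$. This ball has $\omega$-measure at most $(2d(x))^n$.

Let $\phi$ be a smooth radial probability density supported in $B(0,\delta)$, with $\phi\lesssim\delta^{-n-1}$, and let $W=\phi*V$. For $|x|\geq s_0/4$ we have
$$0\leq W\lesssim d+\delta\lesssim|x|,\qquad|\nabla W|\lesssim1,\qquad\Delta W=c_n\,\phi*\nu\lesssim\frac1{d+\delta}.$$
The last estimate follows from $M^n\nu\lesssim1$ where $d\leq2\delta$, and from the density bound elsewhere. Choose a smooth $0\leq\eta\leq1$ which equals $1$ on $\{s_0/2\leq|x|\leq2s_1\}$, is supported in $\{s_0/4\leq|x|\leq4s_1\}$, and satisfies $|D^j\eta(x)|\lesssim|x|^{-j}$ for $j=1,2$. For a small $c=c(n)>0$, Lemma \ref{lemweight} applies to
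$$U=c\,\eta W,\qquad\rho=c\,\eta\,\Delta W,\qquad e=c\,(2\nabla\eta\cdot\nabla W+W\Delta\eta).$$
Note that $\rho\gtrsim\phi*\omega_F$.

Let $f$ be real with $\|f\|_{L^2(\omega_F)}=1$, and take $g=\phi*(f\omega_F)$ and $v=\Gamma*g$. By Cauchy--Schwarz, $g^2\leq(\phi*\omega_F)\,(\phi*(f^2\omega_F))$, so $N\lesssim1$. The function $e$ is supported on the two annuli $\{s_0/4\leq|x|\leq s_0/2\}$ and $\{2s_1\leq|x|\leq4s_1\}$, where $d(x)\geq|x|/2>\delta$. There $c_n\nabla v=\RR(f\omega_F)$ by the mean value property, and therefore
$$|\nabla v(x)|^2\lesssim\int_{|x-y|\geq|x|/2}\frac{d\omega_F(y)}{|x-y|^{2n}}\lesssim\frac1{|x|^n}.$$
Thus $\int|\nabla v|^2|e|\lesssim1$. By Cauchy--Schwarz and Lemma \ref{lemweight},
$$\int|\phi*\nabla v|^2\,d\omega_F\leq\int|\nabla v|^2\,(\phi*\omega_F)\lesssim\int|\nabla v|^2\rho\lesssim1.$$
Now $c_n\,\phi*\nabla v=(\phi*\phi*K)*(f\omega_F)$. The kernel $\phi*\phi*K$ equals $K$ for $|x|>2\delta$ and is $O(\delta^{-n})$ for $|x|\leq2\delta$. Since $M^n\omega_F\lesssim1$, the part $|x|\leq2\delta$ defines an operator of norm $O(1)$ in $L^2(\omega_F)$, by Schur's test. Hence $\|\RR_{\omega_F,2\delta}f\|_{L^2(\omega_F)}\lesssim1$.\qed

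\begin{thebibliography}{AHM3TV}

\bibitem[AHM3TV]{AHM3TV} J. Azzam, S. Hofmann, J.M. Martell, S. Mayboroda, M. Mourgoglou, X. Tolsa and A. Volberg. {\em Rectifiability of harmonic measure.} Geom. Funct. Anal. 26 (2016), 703--728.

\bibitem[Bo]{Bo} J. Bourgain. {\em On the Hausdorff dimension of harmonic measure in higher dimension.} Invent. Math. 87 (1987), 477--483.

\bibitem[CJS]{CJS} R.R. Coifman, P.W. Jones and S. Semmes. {\em Two elementary proofs of the $L^2$ boundedness of Cauchy integrals on Lipschitz curves.} J. Amer. Math. Soc. 2 (1989), 553--564.

\bibitem[Da]{Da} G. David. {\em Op\'erateurs int\'egraux singuliers sur certaines courbes du plan complexe.} Ann. Sci. \'Ecole Norm. Sup. (4) 17 (1984), 157--189.

\bibitem[DM]{DM} G. David and P. Mattila. {\em Removable sets for Lipschitz harmonic functions in the plane.} Rev. Mat. Iberoamericana 16 (2000), 137--215.

\bibitem[Fe]{Fe} M. Fern\`andez-Vilaseca. {\em A $Tb$ type theorem for suppressed kernels.} arXiv:2606.26401.

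\bibitem[Ga]{Ga} J.B. Garnett. {\em Bounded analytic functions.} Academic Press, New York, 1981.

\bibitem[HLMN]{HLMN} S. Hofmann, P. Le, J.M. Martell and K. Nystr\"om. {\em The weak-$A_\infty$ property of harmonic and $p$-harmonic measures implies uniform rectifiability.} Anal. PDE 10 (2017), 513--558.

\bibitem[HM]{HM} S. Hofmann and J.M. Martell. {\em Uniform rectifiability and harmonic measure IV: Ahlfors regularity plus Poisson kernels in $L^p$ implies uniform rectifiability.} arXiv:1505.06499.

\bibitem[HMU]{HMU} S. Hofmann, J.M. Martell and I. Uriarte-Tuero. {\em Uniform rectifiability and harmonic measure, II: Poisson kernels in $L^p$ imply uniform rectifiability.} Duke Math. J. 163 (2014), 1601--1654.

\bibitem[MMV]{MMV} H. Martikainen, M. Mourgoglou and E. Vuorinen. {\em Non-homogeneous square functions on general sets: suppression and big pieces methods.} arXiv:1606.04309.

\bibitem[MMP]{MMP} A. Merlo, M. Mourgoglou and C. Puliatti. {\em Local $Tb$ theorems with applications to the Neumann problem and caloric measure.} arXiv:2610.40135.

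\bibitem[MT]{MT} M. Mourgoglou and X. Tolsa. {\em Harmonic measure and Riesz transform in uniform and general domains.} J. Reine Angew. Math. 758 (2020), 183--221. arXiv:1509.08386.

\bibitem[NToV]{NToV} F. Nazarov, X. Tolsa and A. Volberg. {\em On the uniform rectifiability of AD-regular measures with bounded Riesz transform operator: the case of codimension 1.} Acta Math. 213 (2014), 237--321.

\bibitem[NTV1]{NTV1} F. Nazarov, S. Treil and A. Volberg. {\em Weak type estimates and Cotlar inequalities for Calder\'on--Zygmund operators on nonhomogeneous spaces.} Internat. Math. Res. Notices 1998, no. 9, 463--487.

\bibitem[NTV2]{NTV2} F. Nazarov, S. Treil and A. Volberg. {\em The $Tb$-theorem on non-homogeneous spaces that proves a conjecture of Vitushkin.} CRM preprint 519 (2002).

\bibitem[NTV3]{NTV3} F. Nazarov, S. Treil and A. Volberg. {\em The $Tb$-theorem on non-homogeneous spaces.} Acta Math. 190 (2003), 151--239.

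\bibitem[St]{St} E.M. Stein. {\em Note on singular integrals.} Proc. Amer. Math. Soc. 8 (1957), 250--254.

\bibitem[To1]{To1} X. Tolsa. {\em Littlewood--Paley theory and the $T(1)$ theorem with non-doubling measures.} Adv. Math. 164 (2001), 57--116.

\bibitem[To2]{To2} X. Tolsa. {\em Analytic capacity, the Cauchy transform, and non-homogeneous Calder\'on--Zygmund theory.} Progress in Mathematics 307, Birkh\"auser, 2014.

\end{thebibliography}

\end{document}
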